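\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Def}{Definition}[section]
\theoremstyle{definition}
\newtheorem{Rem}{Remark}[section]
\numberwithin{equation}{section}

\renewcommand\H{\mathcal H}
\renewcommand\P{\mathsf P}
\newcommand\Z{\mathcal Z}
\newcommand\K{\mathcal K}
\newcommand\C{\mathcal C}
\newcommand\R{\mathbb R}
\newcommand\eps{\varepsilon}
\newcommand\BV{\mathit{BV}}
\newcommand\BVr{\mathit{BV}^{\mathrm r}}
\newcommand\D{\mathrm D}
\newcommand\de{\,\mathrm d}
\newcommand\xt{\widetilde x}
\newcommand\ip[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\V}{V}
\DeclareMathOperator{\Proj}{Proj}

\begin{document}

\title[$\BV$-norm stability of sweeping processes]{Sharp $\BV$-norm stability of the play operator\\ and sweeping processes with variable shape}
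\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an explicit modulus of continuity in the $\BV$-norm for the play operator in a Hilbert space, with discontinuous inputs and a convex or prox-regular characteristic. The modulus is independent of the characteristic, and we find its optimal order at inputs with H\"older tangent. On bounded sets, every convex play operator in the plane is $1/2$-H\"older continuous, while in dimension three uniform continuity can fail. We also extend $\BV$-norm continuity to moving sets of variable shape, under a differentiability condition which cannot be dropped.
\end{abstract}

\maketitle

\section{Introduction}

A basic constitutive law of elasto-plasticity splits an input $u:[0,T]\to\H$, with values in a real Hilbert space, into a part $x$ confined to a closed set $\Z$ and a part $y$ which moves only in normal directions:
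\begin{equation}\label{intro}
 x(t)=u(t)-y(t)\in\Z,\qquad y'(t)\in N_\Z(x(t)),\qquad x(0)=z_0 .
\end{equation}
The map $\P:(z_0,u)\mapsto y$ is the \emph{play operator} with characteristic $\Z$. It solves Moreau's \emph{sweeping process} $-y'(t)\in N_{\C(t)}(y(t))$ for the moving set $\C(t)=u(t)-\Z$. When $y'$ is read as a measure, the problem makes sense for right continuous inputs of bounded variation \cite{Mor77}. We study how $y$ depends on the data in the norm $\|y\|_{\BV}=\|y\|_\infty+\V(y)$, where $\V$ is the variation on $[0,T]$.

For convex $\Z$, Krej\v c\'i \cite{Kre96} proved continuity on absolutely continuous inputs, and Kopfov\'a and Recupero \cite{KopRec16} proved it on all right continuous $\BV$ inputs. Their theorem is the one we improve. They later treated prox-regular characteristics and continuous inputs \cite{KopRec22}, leaving open the case of jumps; existence in that case is provided by \cite{Rec24}. For variable shapes, $W^{1,1}$-continuity is known for sublevel sets of $C^1$ functions \cite{KMR21}, whereas general sweeping processes are discontinuous in the strict topology \cite{KleRec16}.

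None of these continuity theorems gives a rate. The $\BV$-norm estimates known to us are Lipschitz estimates for special sets, namely polyhedra \cite{DesTur99} and sets with a Lipschitz normal \cite{Des98,BKS04,KreRoc11,KMR21}. Local Lipschitz continuity can already fail for a $C^1$ boundary \cite{Des98,Kre01}.

Our main result is an estimate valid for all characteristics. Let $y_i=\P(z_i,u_i)$ and $\delta=|z_1-z_2|+\V(u_1-u_2)$. For every closed convex $\Z$ in every Hilbert space we prove
\begin{equation}\label{intro-est}
 \V(y_1-y_2)^2\le c\,\big(\V(u_1)+\delta\big)\big(\omega_{u_1}(\delta)+\delta\big),
\end{equation}
where $c$ is an absolute constant and $\omega_{u_1}$ is the $L^1$-modulus of continuity of the unit tangent of $u_1$. The right hand side tends to zero with $\delta$ for every $u_1$. The estimate also holds for prox-regular sets, which answers the question in \cite{KopRec22}. If the tangent is $\alpha$-H\"older, the optimal order is $\delta^{2\alpha/(1+2\alpha)}$, $\sqrt{\delta\log(1/\delta)}$ or $\sqrt\delta$, according as $\alpha$ is less than, equal to or greater than $1/2$.

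Two further questions arise. The first is whether, for a fixed convex $\Z$, one modulus serves for all data in a bounded set. We show that it does in the plane, with the sharp exponent $1/2$, and that it need not in $\R^3$. The second is whether the shape of $\C(t)$ may vary. We show that it may if the distance function of $\C(t)$ has a time derivative in a suitable sense. Without this condition, continuity fails for a Lipschitz moving convex set in the plane.

Let us describe the method. The proof in \cite{KopRec16} combines weak compactness with convergence of norms, and so yields no rate. We instead test the inequality for $y_i$ at time $\sigma$ with $x_j$ at time $\sigma+h$. The sum of the four inequalities contains $\|y_1'-y_2'\|_{L^2}^2$ and a nonnegative quadratic form. Time regularity of a single solution of a variational inequality, with the same threshold $1/2$ for the derivative, goes back to Baiocchi and Savar\'e (see \cite{Sav96}). To deal with jumps we use arc length, as in \cite{Rec11,KopRec16}, but we fill the jumps of both inputs and outputs with segments. The resulting curves need not solve \eqref{intro}, yet the errors in the four inequalities are of second order.

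Section \ref{S:prel} fixes the notation and Section \ref{S:main} contains the statements. The four inequalities are derived in Section \ref{S:rep} and give the main theorem in Section \ref{S:proof}. Sections \ref{S:plane} and \ref{S:shape} treat the plane and variable shapes, and Section \ref{S:ex} contains the counterexamples.

\section{Preliminaries}\label{S:prel}

The norm of $\H$ is $|\cdot|$, the closed ball with center $0$ and radius $R$ is $B_R$, and $d_\K$ is the distance from a set $\K$. The letter $c$ denotes positive constants which may change from line to line.

\subsection{Prox-regular sets}
Let $0<r\le\infty$, with $1/\infty=0$, and let $N_\K$ be the proximal normal cone. The family $\mathscr C_r$ of \emph{$r$-prox-regular} sets consists of the nonempty closed $\K\subseteq\H$ such that
\begin{equation}\label{prox}
 \ip p{z-x}\le\frac{|p|}{2r}|z-x|^2\qquad\forall x,z\in\K,\ \forall p\in N_\K(x).
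\end{equation}
Thus $\mathscr C_\infty$ is the family of nonempty closed convex sets. Inequality \eqref{prox} can be written as
\begin{equation}\label{prox2}
 |x+p-z|^2\ge|p|^2+(1-|p|/r)|z-x|^2 .
\end{equation}
On $\{d_\K<r\}$ the projection $\Proj_\K$ is well defined and $d_\K^2/2$ has gradient $\mathrm{Id}-\Proj_\K$. On $\{d_\K\le s\}$, $s<r$, the projection has Lipschitz constant at most $(1-s/r)^{-1}$; see \cite{CSW95,PRT00}.

\subsection{Differential measures}
For a Banach space $E$, let $\BVr(E)$ be the space of right continuous $w:[0,T]\to E$ of bounded variation. We write $\Delta w(t)=w(t)-w(t-)$. The measure $\D w$ on $]0,T]$ is defined by $\D w(]s,t])=w(t)-w(s)$, and $|\D w|$ is its total variation.

Let $\mu$ be a finite positive measure on $]0,T]$, let $m(t)=\mu(]0,t])$, and suppose that $\D w=g\mu$ with $g$ Bochner integrable. Lebesgue's differentiation theorem gives
\begin{equation}\label{leb}
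 \lim_{s\to t}\frac{w(s)-w(t)}{m(s)-m(t)}=g(t)\qquad\text{for $\mu$-a.e.\ $t$ which is not an atom of $\mu$.}
\end{equation}
If $E$ is a Hilbert space, the density $g$ exists whenever $|\D w|\ll\mu$, and (see \cite{MorVal87})
\begin{equation}\label{square}
 |w(t)|^2-|w(s)|^2\le2\int_{]s,t]}\ip wg\de\mu\qquad(s\le t).
\end{equation}

\subsection{Arc length}\label{SS:arc}
Keep $\mu,m,w,g$ as above and put $S=m(T)$. The map $t(\sigma)=\min\{t:m(t)\ge\sigma\}$ carries Lebesgue measure on $]0,S]$ to $\mu$. The \emph{reparametrization of $w$ with respect to $\mu$} is
\[
 \widetilde w(\sigma)=w(0)+\int_0^\sigma g(t(s))\de s\qquad(0\le\sigma\le S),
\]
extended to $\R$ by its end values. Then $w=\widetilde w\circ m$ and $\V(w)=\|\widetilde w'\|_{L^1(\R)}$. On each \emph{gap} $]m(t-),m(t)[$, the function $\widetilde w$ runs affinely from $w(t-)$ to $w(t)$.

For $u\in\BVr(\H)$ and $\mu=|\D u|$ we call $\theta_u=\widetilde u'$ the \emph{tangent} of $u$. It has norm one a.e.\ on $[0,\V(u)]$ and vanishes elsewhere. We set
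\[
 \omega_u(h)=\sup_{0\le s\le h}\int_\R|\theta_u(\sigma+s)-\theta_u(\sigma)|\de\sigma .
\]
Since translations are continuous in $L^1$, we have $\omega_u(h)\to0$ as $h\to0$.

\section{Statement of the main results}\label{S:main}

\begin{Def}
Let $\C:[0,T]\to\mathscr C_r$. A function $y\in\BVr(\H)$ \emph{solves the sweeping process driven by $\C$} if $y(t)\in\C(t)$ for all $t$, if $\D y=v\mu$ for some $\mu$ with $-v(t)\in N_{\C(t)}(y(t))$ $\mu$-a.e., and if $|\Delta y(t)|=d_{\C(t)}(y(t-))$ for all $t>0$.
\end{Def}

The inclusion does not depend on the choice of $\mu$, and the last condition is automatic for convex sets. Suppose $\C$ is right continuous and of bounded variation in the Hausdorff distance, with all jumps smaller than $r$. Then there is a unique solution starting at any point of $\C(0)$; see \cite{Mor77} for $r=\infty$ and \cite{Rec24} for $r<\infty$.

For $\Z\in\mathscr C_r$, $z_0\in\Z$ and $u$ in the open set
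\[
 \mathcal U_r=\{u\in\BVr(\H):|\Delta u(t)|<r\ \ \forall t\},
\]
we let $\P(z_0,u)$ be the solution driven by $u-\Z$ and starting at $u(0)-z_0$. When comparing two data we always write
\[
 y_i=\P(z_i,u_i),\quad x_i=u_i-y_i,\quad L=\V(u_1),\quad\delta=|z_1-z_2|+\V(u_1-u_2).
\]
For $0<\alpha<1$ and $0<\delta\le1$ put
\[
 \Omega_\alpha(\delta)=\begin{cases}
 \delta^{2\alpha/(1+2\alpha)}&\text{if }\alpha<1/2,\\
 \sqrt{\delta(2-\log\delta)}&\text{if }\alpha=1/2,\\
 \sqrt\delta&\text{if }\alpha>1/2.\end{cases}
\]

\begin{Thm}\label{T:main}
Let $\Z\in\mathscr C_r$. Assume that $(L+\delta)/r\le\Lambda$ and that $|\Delta u_i(t)|/r\le\vartheta<1$ for all $t$ and $i=1,2$. (For convex $\Z$ take $r=\infty$ and $\Lambda=\vartheta=0$.)
\begin{itemize}
\item[(i)] There is $c$, depending only on $\Lambda$ and $\vartheta$, such that
\[
 \V(y_1-y_2)^2\le c\,(L+\delta)\Big(\omega_{u_1}(h)+h+\frac{\delta^2}h\Big)\qquad\forall h>0 .
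\]
\item[(ii)] Suppose that, a.e.\ on $[0,L]$, the tangent $\theta_{u_1}$ is the sum of a function of bounded variation and an $\alpha$-H\"older function. If $0<\delta\le1$, then
\[
 \V(y_1-y_2)\le c\,\Omega_\alpha(\delta),
\]
with $c$ depending only on $u_1$, $\alpha$, $\Lambda$ and $\vartheta$.
\end{itemize}
\end{Thm}

The choice $h=\delta$ gives \eqref{intro-est}. Moreover $\|y_1-y_2\|_\infty\le|u_1(0)-u_2(0)|+\delta+\V(y_1-y_2)$. Hence $\P$ is $\BV$-norm continuous on $\Z\times\mathcal U_r$, and its modulus at $(z_1,u_1)$ is independent of $\Z\in\mathscr C_r$ and of $z_1$. The rates in (ii) are optimal, including the logarithm.

\begin{Thm}\label{T:sharp}
Let $\dim\H=\infty$ and $0<\alpha<1$. There are $c>0$ and an input $u$, with constant nonzero speed and $\alpha$-H\"older derivative, having the following property. For every $\delta\in\,]0,1]$ there are a compact convex $\Z$ and $z_1,z_2\in\Z$ with
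\[
 |z_1-z_2|\le\delta,\qquad\V\big(\P(z_1,u)-\P(z_2,u)\big)\ge c\,\Omega_\alpha(\delta).
\]
\end{Thm}

Next we fix $\Z$ and ask for uniformity in the input.

\begin{Thm}\label{T:dim}
\begin{itemize}
\item[(i)] If $\Z\subseteq\R^2$ is closed and convex, then $\P$ is $1/2$-H\"older continuous in the $\BV$-norm on bounded subsets of $\Z\times\BVr(\R^2)$. If $\Z$ lies between two concentric discs whose radii have ratio $k\ge1$, then for all data
\begin{equation}\label{plane}
 \V(y_1-y_2)\le c(k)\sqrt{\delta(L+\delta)} .
\end{equation}
\item[(ii)] For some compact convex $\Z\subseteq\R^2$ the exponent $1/2$ cannot be increased.
\item[(iii)] For $\Z=\{(a,b,z)\in\R^3:\max\{|a|,b^2\}\le z\le1\}$, the operator $\P$ is not uniformly continuous in the $\BV$-norm on any neighborhood of $(0,0)$.
\end{itemize}
\end{Thm}

To treat variable shapes we represent a set by its truncated squared distance. Fix $0<\rho<\rho'<r$ and a smooth nondecreasing function $\phi$ on $[0,\infty[$ which is constant on $[\rho',\infty[$ and satisfies $\phi(s)\le s^2/2$, with equality for $s\le\rho$. Let $E_R$ be the space of bounded continuous real functions on $B_R$, with the supremum norm.

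\begin{Thm}\label{T:shape}
Let $\C,\C_n:[0,T]\to\mathscr C_r$, and put $F(t)=\phi\circ d_{\C(t)}$ and $F_n(t)=\phi\circ d_{\C_n(t)}$. Assume that for every $R>0$
\begin{itemize}
\item[(a)] $F,F_n\in\BVr(E_R)$ and $F_n\to F$ in the $\BV$-norm;
\item[(b)] $\D F$ has a Bochner integrable $E_R$-valued density with respect to $|\D F|$.
\end{itemize}
Let $y,y_n$ be solutions driven by $\C,\C_n$, with $y_n(0)\to y(0)$ and $|\Delta y(t)|<r$ for all $t$. Then $\|y_n-y\|_{\BV}\to0$.

Without \textup{(b)} the conclusion is false, even if $\C_n=\C$ is a moving convex subset of $\R^2$ which is Lipschitz in the Hausdorff distance.
\end{Thm}

The following proposition shows that Theorem \ref{T:shape} also contains the theorem of \cite{KopRec16}, and adds joint continuity in $\Z$.

\begin{Prop}\label{P:ex}
Let $u_n\to u$ in $\BVr(\H)$. Conditions \textup{(a)} and \textup{(b)} hold in both of the following cases.
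\begin{itemize}
\item[(i)] $\C_n=u_n-\Z_n$ and $\C=u-\Z$, where $\Z_n,\Z\in\mathscr C_r$ and $d_{\Z_n}\to d_\Z$ uniformly on bounded sets.
\item[(ii)] $\C_n=u_n-\K_0-\sum_{i=1}^k\lambda_{i,n}\K_i$ and $\C=u-\K_0-\sum_{i=1}^k\lambda_i\K_i$, where $\K_i\in\mathscr C_\infty$, the sets $\K_1,\dots,\K_k$ are bounded, and $0\le\lambda_{i,n}\to\lambda_i$ in $\BVr(\R)$.
\end{itemize}
\end{Prop}

We do not claim that (b) is necessary for continuity at a given solution, nor that $\Omega_\alpha$ is optimal in a fixed finite dimension.

\section{Reparametrization of two solutions}\label{S:rep}

In this section the assumptions of Theorem \ref{T:main} hold, and $c$ depends only on $\Lambda$ and $\vartheta$.

We first note that $|\D y_i|\le|\D u_i|$. At a jump, $|\Delta y_i(t)|=d_\Z(x_i(t-)+\Delta u_i(t))\le|\Delta u_i(t)|$. Away from jumps, take densities with respect to any dominating measure, use \eqref{prox} with $x=x_i(t)$ and $z=x_i(s)$, and let $s\to t$ from both sides. By \eqref{leb} the densities of $\D y_i$ and $\D x_i$ are orthogonal, which gives the claim.

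We may therefore reparametrize $u_i,x_i,y_i$ with respect to $\mu=|\D u_1|+|\D(u_1-u_2)|$, whose mass is $S\le L+\delta$. Put
\[
 f_i=\widetilde u_i',\quad v_i=\widetilde y_i',\quad f=f_1-f_2,\quad v=v_1-v_2,\quad\xi=\xt_1-\xt_2 ,
\]
and let $\|\cdot\|_p$ be the norm of $L^p(\R;\H)$. Then
\[
 |v_i|\le|f_i|\le1,\qquad|\xt_i'|\le2,\qquad\xi'=f-v,\qquad|\xi(0)|+\|f\|_1=\delta .
\]
For $\sigma$ in a gap, let $a(\sigma)$ and $b(\sigma)$ be its distances from the right and the left end of the gap. Outside the gaps put $a=b=0$. For a.e.\ $\sigma$, writing $a=a(\sigma)$, we have
\begin{equation}\label{normal}
 v_i(\sigma)\in N_\Z(\xt_i(\sigma+a)),\qquad\ip{v(\sigma)}{\xi(\sigma+a)}\ge-|\xi(\sigma+a)|^2/r .
\end{equation}

\begin{Lem}\label{L:sup}
We have $\|\xi\|_\infty\le c\delta$ and $\int_\R\ip v\xi\le c\delta^2$.
\end{Lem}

\begin{proof}
Outside the gaps, \eqref{normal} gives $|\xi|'\le|f|+|\xi|/r$ a.e. Let $]\sigma_-,\sigma_+[$ be the gap of a time $t$, and let
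\[
 k=\frac{|\Delta y_1(t)|+|\Delta y_2(t)|}{2r}\le\min\Big\{\vartheta,\frac{\sigma_+-\sigma_-}r\Big\}.
\]
Multiply the identity $\xi(\sigma_+)+\Delta(y_1-y_2)(t)=\xi(\sigma_-)+\int_{\sigma_-}^{\sigma_+}f$ by $\xi(\sigma_+)$ and use \eqref{prox}. This gives
\[
 (1-k)|\xi(\sigma_+)|\le|\xi(\sigma_-)|+\int_{\sigma_-}^{\sigma_+}|f| .
\]
With $\gamma=1/((1-\vartheta)r)$ we have $1-k\ge e^{-\gamma(\sigma_+-\sigma_-)}$. So the Lipschitz function $e^{-\gamma\sigma}|\xi(\sigma)|$ on $[0,S]$ has derivative at most $|f|$ outside the gaps, and increases by at most $\int|f|$ across each gap. Hence $|\xi|\le e^{\gamma S}\delta$ outside the gaps, and by convexity also inside them. The second assertion follows from $\ip v\xi=\ip f\xi-\frac12(|\xi|^2)'$.
\end{proof}

For $h>0$ and $i,j\in\{1,2\}$ define
\[
 R_{ij}(\sigma)=\ip{v_i(\sigma)}{\xt_j(\sigma+h)-\xt_i(\sigma)-h\xt_i'(\sigma)} .
\]

\begin{Lem}\label{L:R}
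We have $\int_\R R_{ii}\le ch^2$ and $\int_\R(R_{12}+R_{21})\le c(h^2+\delta^2)$.
\end{Lem}

\begin{proof}
The integrands vanish outside $[0,S]$. For every $\tau\in\R$, the point $\xt_j(\tau)$ is a convex combination of $\xt_j(\tau-b(\tau))$ and $\xt_j(\tau+a(\tau))$, which belong to $\Z$. Averaging \eqref{prox} over these two points, we get for a.e.\ $\sigma$
\begin{equation}\label{chord}
 \ip{v_i(\sigma)}{\xt_j(\tau)-\xt_i(\sigma+a)}\le\frac{|\xt_j(\tau)-\xt_i(\sigma+a)|^2+4a(\tau)b(\tau)}{2r}.
\end{equation}
We also have
\begin{equation}\label{orth}
 \ip{v_i}{\xt_i'}\ge-2(a+b)/r\qquad\text{a.e.}
\end{equation}
Outside the gaps this is the orthogonality noted above. In a gap it is \eqref{chord} with $j=i$ and $\tau=\sigma-b(\sigma)$.

Suppose first that $a=a(\sigma)\le h$. Since $\xt_i(\sigma+a)=\xt_i(\sigma)+a\xt_i'(\sigma)$,
\begin{align*}
 R_{ij}(\sigma)&=\ip{v_i}{\xt_j(\sigma+h)-\xt_i(\sigma+a)}-(h-a)\ip{v_i}{\xt_i'}\\
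 &\le\frac{(2h+\|\xt_i-\xt_j\|_\infty)^2}{2r}+\frac2r\Big((ab)(\sigma+h)+h\,(a+b)(\sigma)\Big).
\end{align*}
Here $b(\sigma+h)\le h$, because $\sigma+a$ lies in no gap. So a gap of length $l$ contributes at most $h^2l$ to the integral over $\{a\le h\}$ of each of the two terms in the last bracket. Therefore
\[
 \int_{\{a\le h\}}R_{ij}\le\frac Sr\big(8h^2+\|\xt_i-\xt_j\|_\infty^2\big).
\]

Suppose now that $a>h$. Then $\xt_1,\xt_2$ are affine on $[\sigma,\sigma+a]$, so $R_{ii}(\sigma)=0$ and
\begin{align*}
 (R_{12}+R_{21})(\sigma)&=-\ip v{\xi(\sigma+h)}=-\ip v{\xi(\sigma+a)}+(a-h)\ip v{f-v}\\
 &\le\|\xi\|_\infty^2/r+a|f|^2/4 .
\end{align*}
Finally $\int a|f|^2=\frac12\sum_t|\Delta(u_1-u_2)(t)|^2\le\delta^2/2$. We conclude by Lemma \ref{L:sup} and $S/r\le\Lambda$.
\end{proof}

\section{Proof of the main theorem}\label{S:proof}

Let $(\cdot,\cdot)$ be the inner product of $L^2(\R;\H)$, and set
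\[
 \tau_sw=w(\cdot+s),\qquad A_h=\frac1h\int_0^h\tau_s\de s,\qquad J_h=\mathrm{Id}-A_h,\qquad I_i(h)=(v_i,J_hf_i).
\]
Translations are isometries, so the quadratic form of $J_h$ is nonnegative:
\[
 q_h(w)^2:=(w,J_hw)=\frac1{2h}\int_0^h\|\tau_sw-w\|_2^2\de s .
\]
Inserting $\xt_j(\cdot+h)=\xt_j+hA_h(f_j-v_j)$ in the definition of $R_{ij}$, we find
\begin{align*}
 \frac1h\int_\R R_{ii}&=q_h(v_i)^2-I_i(h),\\
 \frac1h\int_\R\Big(\ip v\xi+\sum_{i,j}R_{ij}\Big)&=\|v\|_2^2+q_h(v_1+v_2)^2-2I_1(h)-2I_2(h)-(v,A_hf).
\end{align*}
Now $(v,A_hf)\le2\delta\le h+\delta^2/h$ and $\V(y_1-y_2)^2=\|v\|_1^2\le S\|v\|_2^2$. Lemmas \ref{L:sup} and \ref{L:R} thus give, for every $h>0$,
\begin{gather}
 q_h(v_i)^2\le I_i(h)+ch,\label{one}\\
 \V(y_1-y_2)^2\le S\big(2I_1(h)+2I_2(h)+c(h+\delta^2/h)\big).\label{two}
\end{gather}

It remains to estimate $I_i(h)$ in terms of $\theta=\theta_{u_1}$. Let $U$ be the reparametrization of $u_1$ with respect to $|\D u_1|$. Let $\ell:[0,S]\to[0,L]$ be the reparametrization of $t\mapsto|\D u_1|(]0,t])$ with respect to $\mu$, and continue it to $\R$ with slope one. Then $0\le\ell'\le1$ and $\int_\R(1-\ell')=S-L\le\delta$. The functions $\widetilde u_1$ and $U\circ\ell$ agree outside the gaps and are affine on them. Hence they coincide, and $f_1=(\theta\circ\ell)\ell'$. For every bounded Borel $\psi:\R\to\H$ it follows that
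\begin{equation}\label{transfer}
 \|f_i-\psi\circ\ell\|_1\le\|\theta-\psi\|_1+(1+\sup|\psi|)\,\delta .
\end{equation}
Since $\ell$ is monotone, we also have
\begin{equation}\label{transfer2}
 \|J_h(\psi\circ\ell)\|_1\le h\V(\psi,\R).
\end{equation}

\begin{proof}[Proof of Theorem \ref{T:main}(i)]
Take $\psi=A_h\theta$. Then $|\psi|\le1$, $\|\theta-\psi\|_1\le\omega_{u_1}(h)$ and $h\V(\psi,\R)=\|\tau_h\theta-\theta\|_1\le\omega_{u_1}(h)$. By \eqref{transfer} and \eqref{transfer2},
\[
 I_i(h)\le\|J_hf_i\|_1\le3\omega_{u_1}(h)+4\delta ,
\]
and \eqref{two} gives the result.
\end{proof}

For $0<h\le1$ put
\begin{equation}\label{kappa}
 \kappa(h)=h^{\min\{\alpha,1/2\}}\ \text{ if }\alpha\ne\tfrac12,\qquad\kappa(h)=\sqrt h\,(2-\log h)\ \text{ if }\alpha=\tfrac12 .
\end{equation}
Then $\kappa$ is increasing and $\kappa(h)^2/h$ is nonincreasing. For $0<\delta\le1$ the equation $\sqrt h\,\kappa(h)=\delta$ has a solution $h_\delta\in\,]0,1]$, and $\kappa(h_\delta)$ lies between two constant multiples of $\Omega_\alpha(\delta)$.

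\begin{proof}[Proof of Theorem \ref{T:main}(ii)]
Constants may now depend on $u_1$ and $\alpha$. Extending the H\"older part, write $\theta=\theta_0+\theta_\alpha$ a.e.\ on $\R$, where both terms have compact support, $\theta_0$ has bounded variation and $\theta_\alpha$ is $\alpha$-H\"older. The function $g=\theta_\alpha\circ\ell$ satisfies $\|g\|_2\le c$ and $q_h(g)\le ch^\alpha$. By \eqref{transfer} and \eqref{transfer2}, $\|J_h(f_i-g)\|_1\le c(h+\delta)$. In view of \eqref{one}, there is a constant $c_0$ such that
\[
 \beta(h):=(v_i,J_hg)+c_0(h+\delta)\ge\max\{I_i(h),q_h(v_i)^2\}\qquad\forall h>0 .
\]
The identity $2J_h-J_{2h}=\frac1h\int_0^h(\tau_s-\mathrm{Id})^2\de s$ gives
\[
 2\beta(h)-\beta(2h)=c_0\delta+\frac1h\int_0^h(\tau_{-s}v_i-v_i,\tau_sg-g)\de s\le c_0\delta+2\sqrt{\beta(h)}\,q_h(g).
\]
Consequently
\[
 \sqrt{\beta(h)}\le2^{-1/2}\sqrt{\beta(2h)}+\sqrt{c_0\delta}+ch^\alpha .
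\]
Let $h\le1$ and iterate up to the first $n$ with $2^nh\ge1$. Since $\beta(2^nh)\le c$, we obtain
\[
 \sqrt{\beta(h)}\le c\Big(\sqrt h+\sqrt\delta+h^\alpha\sum_{j=0}^{n-1}2^{j(\alpha-1/2)}\Big)\le c\big(\kappa(h)+\sqrt\delta\big).
\]
By \eqref{two}, $\V(y_1-y_2)\le c(\kappa(h)+\delta/\sqrt h)$. Take $h=h_\delta$.
\end{proof}

\section{The planar case}\label{S:plane}

The Lipschitz estimates for smooth sets use the difference of the Minkowski functionals of the two states as a Lyapunov function (see \cite{Kre01,BKS04}). We adapt this idea by truncating the slope of the Minkowski functional along the segment joining the states.

Assume that $\Z\subseteq\R^2$ is closed and convex, with $B_{1/k}\subseteq\Z\subseteq B_1$. In this section $c$ depends only on $k$. The Minkowski functional is $M(x)=\max_{q\in\Z^\circ}\ip qx$, where the polar set satisfies $B_1\subseteq\Z^\circ\subseteq B_k$. Fix $0<\eps\le1/2$, and for $x_1,x_2\in\R^2$ define
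\[
 M_i(x_1,x_2)=\min_{z\in[x_1,x_2]}\big(M(z)+\eps|z-x_i|\big),\qquad G=M_1-M_2 .
\]

\begin{Lem}\label{L:G}
We have $|G(x_1,x_2)|\le\eps|x_1-x_2|$ and, for all $p_1,p_2\in\R^2$,
\[
 |G(x_1+p_1,x_2+p_2)-G(x_1,x_2)|\le c|p_1-p_2|+c\eps|p_2| .
\]
\end{Lem}

\begin{proof}
The first bound is clear, and $M_1,M_2$ are $c$-Lipschitz. So it suffices to treat a translation $p_1=p_2=p$, with $x_1\neq x_2$. Choose coordinates $x=(x^1,x^2)$ in which $x_1-x_2$ points along the positive first axis, and let
\[
 M^\eps(x)=\min_{s\in\R}\big(M(x^1+s,x^2)+\eps|s|\big)=\max\{\ip qx:q\in\Z^\circ,\ |q^1|\le\eps\}.
\]
By convexity, both $G(x_1+p,x_2+p)$ and $M^\eps(x_1+p)-M^\eps(x_2+p)$ equal the integral, along the segment from $x_2+p$ to $x_1+p$, of $\partial_1M$ truncated to $[-\eps,\eps]$.

On $\{x^2>0\}$ the gradient of $M^\eps$ lies on the graph of $s\mapsto\max\{q^2:(s,q^2)\in\Z^\circ\}$ over $[-\eps,\eps]$. This function is concave on $[-1,1]$ with values in $[0,k]$, hence $2k$-Lipschitz on $[-\eps,\eps]$. So the graph has diameter at most $6k\eps$. The same argument applies on $\{x^2<0\}$. The points $x_1+p$ and $x_2+p$ have the same second coordinate. Therefore the Lipschitz function $p\mapsto G(x_1+p,x_2+p)$ has gradient of norm at most $6k\eps$ a.e.
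\end{proof}

\begin{Lem}\label{L:step}
Let $x_i\in\Z$ and $p_i\in N_\Z(x_i)$. Put $\xi=x_1-x_2$, $p=p_1-p_2$ and $d=|\xi+p|-|\xi|$. Then $d\ge0$ and
\[
 \tfrac12|p|\le|G(x_1+p_1,x_2+p_2)|-|G(x_1,x_2)|+c\eps(|p_1|+|p_2|)+cd/\eps .
\]
\end{Lem}

\begin{proof}
We have $\ip{p_1}\xi\ge0\ge\ip{p_2}\xi$, so $d\ge0$. If $|p|\le cd/\eps$, the assertion follows from Lemma \ref{L:G}. Let $\eta=\eps/(4k^2)$. Since $d\ge|p|^2/(2|\xi|+|p|)$ for $p\ne0$, we may assume $0<|p|<\eta|\xi|$. By symmetry we may assume $|p_1|\ge|p_2|$.

Use coordinates in which $\xi$ points along the positive first axis, and write $p_i=|p_i|n_i$ with $|n_i|=1$. Then $d\ge p^1=|p_1^1|+|p_2^1|$. If $n_1^1>\eta$, then $|p|\le2|p_1|\le2d/\eta$ and we are done. So assume $0\le n_1^1\le\eta$.

Put $\lambda=|p_1|-|p_2|\le\eta|\xi|$. We claim that
\begin{equation}\label{parallel}
 |p-\lambda n_1|=|p_2||n_1-n_2|\le c\eps|p_2|+cd/\eps .
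\end{equation}
This is clear if $p_2=0$ or $|n_2^1|>\eta$. Otherwise $\ip{n_i}{x_i}\ge1/k$ gives $n_i^2x_i^2\ge1/k-\eta>0$ for both $i$. As $x_1^2=x_2^2$, the second coordinates of $n_1$ and $n_2$ have the same sign. Hence $|n_1-n_2|\le4\eta$, which proves \eqref{parallel}.

By \eqref{parallel} and Lemma \ref{L:G}, it remains to show that
\begin{equation}\label{gain}
 G(x_1,x_2)\ge0,\qquad G(x_1+\lambda n_1,x_2)\ge G(x_1,x_2)+\lambda/2 .
\end{equation}
The vector $q=n_1/\ip{n_1}{x_1}$ belongs to $\Z^\circ$, so $M\ge\ip q\cdot$, and $1\le|q|\le k$. For $s\in\{0,\lambda\}$ we have $\ip q{\xi+sn_1}\le2k\eta|\xi|\le\eps|\xi+sn_1|$. Hence
\[
 M_1(x_1+sn_1,x_2)\ge\ip q{x_1+sn_1}\ge1+s .
\]
On the other hand $M_i(x_1,x_2)\le M(x_i)\le1$. Thus $M_1(x_1,x_2)=1$ and $G(x_1,x_2)\ge0$. If $M_2(x_1,x_2)$ is attained at $x_2+\tau\xi$, then
\[
 1\ge M_2(x_1,x_2)\ge1-k\eta|\xi|+\eps\tau|\xi| ,
\]
so $\tau\le1/(4k)$. The competitor $x_2+\tau(\xi+\lambda n_1)$ now gives
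\[
 M_2(x_1+\lambda n_1,x_2)-M_2(x_1,x_2)\le\tau(k+\eps)\lambda\le\lambda/2,
\]
and \eqref{gain} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:dim}(i)]
Estimate \eqref{plane} is invariant under translations and dilations, so we use the normalization above. We may assume $\delta>0$.

Let $u_1,u_2$ first be step functions. At each jump time, $p_i=\Delta y_i(t)\in N_\Z(x_i(t))$ satisfies $x_i(t)+p_i=x_i(t-)+\Delta u_i(t)$ and $|p_i|\le|\Delta u_i(t)|$. Apply Lemma \ref{L:step}. The corresponding $d$ is at most
\[
 |(x_1-x_2)(t-)|-|(x_1-x_2)(t)|+|\Delta(u_1-u_2)(t)|,
\]
so these numbers add up to at most $\delta$. By Lemma \ref{L:G},
\[
 |G(x_1(t)+p_1,x_2(t)+p_2)|\le|G(x_1(t-),x_2(t-))|+c|\Delta(u_1-u_2)(t)|+c\eps|\Delta u_2(t)| .
\]
When we sum over the jumps, the terms with $G$ telescope and leave at most $|G(z_1,z_2)|\le\eps\delta$. Thus
\[
 \V(y_1-y_2)\le c\eps(L+\delta)+c\delta/\eps ,
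\]
and $\eps=\frac12\sqrt{\delta/(L+\delta)}$ gives \eqref{plane}.

General inputs are uniform limits of step functions obtained by sampling on common partitions. Sampling increases neither $L$ nor $\delta$, and the variations of the inputs converge. So the outputs converge uniformly (\cite{Mor77}, \cite[Theorem 3.2]{KopRec16}), and \eqref{plane} follows by lower semicontinuity of $\V$.

Finally let $\Z\subseteq\R^2$ be any nonempty closed convex set. For bounded data the states $x_i$ stay in a fixed ball. If $\Z$ has interior points, we may replace it by its intersection with a large ball and use \eqref{plane}. Otherwise we may assume $\Z=I\times\{0\}$ for an interval $I$. If $I$ is a point the claim is trivial. If not, $x_i$ is also the state for the characteristic $I\times\R$ and the input $(u_i^1,0)$, and the previous case applies.
\end{proof}

\section{Moving sets with variable shape}\label{S:shape}

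\begin{proof}[Proof of the convergence in Theorem \ref{T:shape}]
If $r=\infty$, replace it by a large finite number. We work in $E_R$ with $R=\|y\|_\infty+1+\rho$. Choose a finite measure $\mu$ dominating Lebesgue measure and all of $|\D F|,|\D F_n|,|\D y|,|\D y_n|$. Write
\[
 \D F=G\mu,\qquad|\D(F_n-F)|=\lambda_n\mu,\qquad\D y=v\mu,\qquad\D y_n=v_n\mu ,
\]
and $\eta_n=(2\|F_n-F\|_\infty)^{1/2}$. Then $\eta_n\to0$, and $\lambda_n\to0$ in $L^1(\mu)$. It suffices to argue along subsequences, so we assume $\lambda_n\to0$ $\mu$-a.e.

\emph{Step 1: the speed of $y_n$.} Consider times $t$ with $|y_n(t-)|\le R-\rho$ and $v_n(t)\ne0$, and put $z_n=y_n(t)-\rho v_n(t)/|v_n(t)|$. For $\mu$-a.e.\ such $t$, \eqref{prox2} and $y_n(s)\in\C_n(s)$ give
\begin{equation}\label{touch}
 F_n(t)(z_n)=\rho^2/2,\qquad F_n(s)(z_n)\le\tfrac12|z_n-y_n(s)|^2\quad\forall s .
\end{equation}
If $t$ is not an atom, subtract, divide by $m(t)-m(s)$ and let $s\uparrow t$. By \eqref{leb},
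\begin{equation}\label{speed}
 \rho|v_n(t)|\le G(t)(z_n)+\lambda_n(t).
\end{equation}
If $t$ is an atom, let $a=|\Delta y_n(t)|$. For $a\le\rho$ we have $|z_n-y_n(t-)|=\rho-a$, so $z_n\in B_R$ and \eqref{touch} gives $\Delta F_n(t)(z_n)\ge\rho a/2$. For $a>\rho$ we have $\Delta F_n(t)(y_n(t-))=\phi(a)\ge\rho^2/2$. In both cases
\begin{equation}\label{jump}
 \min\{|\Delta y_n(t)|,\rho\}\le\frac2\rho\big(\|G(t)\|+\lambda_n(t)\big)\,\mu(\{t\}).
\end{equation}
The same estimates hold for $y$, with $\lambda_n$ replaced by $0$.

\emph{Step 2: uniform convergence.} Choose $0=t_0<\dots<t_N=T$ with $|\D F|(]t_{j-1},t_j[)<\rho^2/16$. For large $n$, the integral of $\|G\|+\lambda_n$ over each of these intervals is less than $\rho^2/16$, and $\eta_n<\rho$. Let $w_n=y_n-y$ and assume inductively that $w_n(t_{j-1})\to0$.

Suppose that $t<t_j$ and $|w_n|\le1$ on $[t_{j-1},t[$. By \eqref{speed} and \eqref{jump}, $(|\D y_n|+|\D y|)(]t_{j-1},t])\le\rho/4\le r/4$. In particular $y_n\in B_R$ on $[t_{j-1},t]$. On this interval $d_{\C}(y_n)\le\eta_n$, and $d_{\C_n}(y)\le\eta_n$ holds at all times. By \eqref{prox},
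\[
 \ip{w_n}{v_n-v}\le(|v_n|+|v|)\Big(\eta_n+\frac{|w_n|^2+\eta_n^2}r\Big)\qquad\text{$\mu$-a.e.\ on }]t_{j-1},t].
\]
Now \eqref{square} yields
\[
 \sup_{[t_{j-1},t]}|w_n|^2\le2|w_n(t_{j-1})|^2+r\eta_n+\eta_n^2 .
\]
For large $n$ the right hand side is less than $1$, so by right continuity the bound extends to all of $[t_{j-1},t_j[$. In particular $y_n(t_j-)\to y(t_j-)$.

The jump rule gives $|\Delta y_n(t_j)|\le|y(t_j)-y_n(t_j-)|+\eta_n$. Hence $\limsup_n|y_n(t_j)-y(t_j-)|\le|\Delta y(t_j)|$. By (a) on a larger ball, $d_{\C(t_j)}(y_n(t_j))\to0$. Inequality \eqref{prox2} with $p=-\Delta y(t_j)$ then shows that $y_n(t_j)\to y(t_j)$. By induction $y_n\to y$ uniformly.

\emph{Step 3: $\limsup_n|v_n|\le|v|$ $\mu$-a.e.} At atoms this follows from Step 2. Let $t$ be a typical point which is not an atom, let $s>t$, and put $h=m(s)-m(t)$. For large $n$ Step 1 applies whenever $v_n(t)\ne0$, and \eqref{touch} gives
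\[
 F(s)(z_n)-F(t)(z_n)\le\rho|y_n(s)-y_n(t)|+\tfrac12|y_n(s)-y_n(t)|^2+\eta_n^2 .
\]
Together with \eqref{speed} this implies
\[
 \rho\limsup_n|v_n(t)|\le\Big\|G(t)-\frac{F(s)-F(t)}h\Big\|+\rho\frac{|y(s)-y(t)|}h+\frac{|y(s)-y(t)|^2}{2h}.
\]
As $s\downarrow t$, the right hand side tends to $\rho|v(t)|$ by \eqref{leb}.

\emph{Step 4: conclusion.} By Step 2 the jumps of $y_n$ are uniformly bounded, so Step 1 gives $|v_n|\le c(\|G\|+\lambda_n)$ for large $n$. Let $\bar v_n(t)$ be the projection of $v_n(t)$ on $B_{|v(t)|}$. By Step 3 and uniform integrability, $v_n-\bar v_n\to0$ in $L^1(\mu)$. The functions $\bar v_n/|v|$ are bounded by $1$, and by Step 2 their $|\D y|$-integrals over the intervals $]s,t]$ tend to those of $v/|v|$. So they converge weakly to $v/|v|$ in $L^2(|\D y|;\H)$. Their norms do not exceed the norm of the limit, hence they converge strongly. It follows that $\V(y_n-y)=\int|v_n-v|\de\mu\to0$.
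\end{proof}

\begin{proof}[Proof of Proposition \ref{P:ex}]
Let $w_n\to w$ in $\BVr$, with values in a closed convex subset of a Hilbert space. Let $\Psi_n,\Psi$ be $E_R$-valued maps on this subset. Suppose that on bounded sets their derivatives are equi-Lipschitz, and $\Psi_n\to\Psi$, $\Psi_n'\to\Psi'$ uniformly. Write $\D w=g\mu$ and $\D w_n=g_n\mu$ with a common $\mu$. The chain rule for $\Psi\circ\widetilde w$ shows that $\D(\Psi\circ w)$ has the density
\[
 t\longmapsto\int_0^1\Psi'\big(w(t-)+s\Delta w(t)\big)g(t)\de s .
\]
The same formula holds for $\Psi_n\circ w_n$, and these densities converge in $L^1(\mu;E_R)$. So (a) and (b) hold whenever $F=\Psi\circ w$ and $F_n=\Psi_n\circ w_n$.

Write $\phi(s)=\chi(s^2/2)$, where $\chi$ is smooth and constant beyond $\rho'^2/2$. In case (i) take $\Psi_n(w)(z)=\phi(d_{\Z_n}(w-z))$. The gradient of $\phi\circ d_{\Z_n}$ is $\chi'(d_{\Z_n}^2/2)(\mathrm{Id}-\Proj_{\Z_n})$, extended by zero. It is bounded and Lipschitz, uniformly in $n$. Uniform convergence of the functions on bounded sets therefore implies that of their gradients.

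In case (ii) the parameter is $w=(u,\lambda_1,\dots,\lambda_k)$. If $\K$ is the corresponding set and $h_i$ is the support function of $\K_i$, then
\[
 \tfrac12d_\K(z)^2=\max_{p\in\H}\Big(\ip p{u-z}-h_0(p)-\sum_{i=1}^k\lambda_ih_i(p)-\tfrac12|p|^2\Big).
\]
The maximized function is strongly concave and $h_1,\dots,h_k$ are Lipschitz, so the maximizer $p$ is Lipschitz in $(z,w)$. The gradient of the maximum with respect to $w$ is $(p,-h_1(p),\dots,-h_k(p))$, which is Lipschitz too. Composition with $\chi$ gives the required map $\Psi_n=\Psi$.
\end{proof}

\section{Counterexamples}\label{S:ex}

By rescaling time we may choose $T$ freely.

\subsection{Optimality of the modulus}

\begin{proof}[Proof of Theorem \ref{T:sharp}]
Let $T=1$. We work in the real Hilbert space $\R\times L^2(]1,\infty[;\mathbb C)\times L^2(\R)$, which embeds isometrically in $\H$. Let $W(\zeta)=\log\zeta$ if $\alpha=1/2$, and $W=1$ otherwise. For a small $\gamma>0$ define two curves in the second factor by
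\[
 f(t)(\zeta)=\zeta^{-1/2-\alpha}e^{i\zeta t},\qquad v(t)=-i\gamma Wf(t).
\]
Both have constant norm, and $f$ is $\alpha$-H\"older. The input is $u(t)=(t,\int_0^tf,0)$. With $\nu=|v(t)|$, direct integration gives
\[
 \Big\langle v(t),\int_t^{t+s}(f-v)\Big\rangle=-\nu^2s-\gamma X(s)+\gamma^2Y(s),
\]
where
\[
 X(s)=\int_1^\infty W\,\frac{1-\cos\zeta s}{\zeta^{2+2\alpha}}\de\zeta,\qquad Y(s)=\int_1^\infty W^2\,\frac{\zeta s-\sin\zeta s}{\zeta^{2+2\alpha}}\de\zeta .
\]
Let $0<|s|\le1$, and recall $\kappa$ from \eqref{kappa}. The bound $1-\cos a\ge2a^2/\pi^2$ for $|a|\le\pi$ shows that $X(s)$ is at least a positive multiple of $|s|\kappa(|s|)^2$. The bound $|a-\sin a|\le\min\{|a|^3,2|a|\}$ shows that $|Y(s)|$ is at most a multiple of $|s|\kappa(|s|)^2$. So we can fix $\gamma$ and $c_1>0$ such that $\nu^2\le1/8$ and
\[
 -\gamma X(s)+\gamma^2Y(s)\le-c_1|s|\kappa(|s|)^2 .
\]

Given $\delta$, put $h=h_\delta$ and $\eps=c_2\kappa(h)$, where $c_2^2=\min\{c_1,1/32\}$. Since $\kappa\le2$, we have $\eps^2\le1/8$, and there is $\lambda$ with $\lambda(1-\lambda)=\nu^2+\eps^2$. Let $b(t)=\eps h^{-1/2}\mathbf 1_{[t,t+h]}\in L^2(\R)$, so that $\ip{b(t)}{b(t+s)}=\eps^2\Gamma(s)$ with $\Gamma(s)=(1-|s|/h)^+$. Define
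\[
 x_\pm(t)=\Big((1-\lambda)t,\ \int_0^t(f-v),\ \pm\int_t^2b\Big),\qquad y_\pm=u-x_\pm .
\]
Then $y_\pm'=(\lambda,v,\pm b)$. Let $\Z$ be the closed convex hull of the two curves $x_\pm$, which is compact. Since $\Gamma\ge0$, for all signs $j,k$ and $t,t+s\in[0,1]$ we have
\[
 \ip{y_j'(t)}{x_k(t+s)-x_j(t)}\le-c_1|s|\kappa(|s|)^2+\eps^2\int_0^s(1-\Gamma).
\]
For $s\le0$ the last term is nonpositive. For $s>0$ it is at most $c_1\kappa(h)^2\min\{s,s^2/h\}\le c_1s\kappa(s)^2$, by the two monotonicity properties of $\kappa$. Hence $y_\pm'(t)\in N_\Z(x_\pm(t))$, that is, $y_\pm=\P(x_\pm(0),u)$. Finally
\[
 |x_+(0)-x_-(0)|^2\le8\eps^2h\le\delta^2,\qquad\V(y_+-y_-)=2\eps\ge c\,\Omega_\alpha(\delta).\qedhere
\]
\end{proof}

\begin{Rem}
The exponent $1/2$ cannot be improved even for a fixed $\Z$ and an affine input. Index the coordinates of $\ell^2$ by $(k,j)$, with $k\ge1$ and $0\le j<2^k$, and let $\Z$ be the nonpositive cone. Put $a_k=2^{-k/2}/k$, $u_{k,j}(t)=a_kt$ on $[0,1]$, and $z_{k,j}=-a_kj2^{-k}$. The coordinate $(k,j)$ of the output starts moving, with speed $a_k$, at time $j2^{-k}$. Replacing $j$ by $j+1$ in the $k$-th block of $z$ gives $\delta=2^{-k}/k$ and $\V(y_1-y_2)=2^{-k/2}/k$.
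\end{Rem}

\subsection{Bounded sets of inputs}
In both examples $u_1=u_2=u$ is a step function, so that $x_i(t)=\Proj_\Z(x_i(t-)+\Delta u(t))$.

\begin{proof}[Proof of Theorem \ref{T:dim}(ii)]
Let $\Z$ be the closed convex hull of the points $(\cos2^{-k},\sin2^{-k})$, $k\ge0$. The $k$-th vertex $o$, for $k\ge1$, has exterior angle $\eps=\frac342^{-k}$. The two sides issuing from it have unit directions $e_\pm$ and are longer than $\delta=1-\cos\eps$.

Suppose that the two states are $o$ and $o+se_\pm$, with $s\le\delta$. The input jump $-se_\pm$ sends them to $o+s\cos\eps\,e_\mp$ and $o$, and $y_1-y_2$ has a jump of size $s\sin\eps$. Start from $s=\delta$ and repeat. Since $\delta\sum_{j\ge0}\cos^j\eps=1$, after finitely many jumps we have $1/2\le\V(u)\le1$ and
\[
 \V(y_1-y_2)=\V(u)\sin\eps\ge\tfrac12\sqrt\delta .
\]
Let $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:dim}(iii)]
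Let $0<s\le1/2$ and $w=s^2$, and define $\hat s>0$ by $\hat s+2\hat s^3=s$. Three input jumps act on the states $(0,0,0)$ and $(0,s,w)$ as follows:
\[
\begin{array}{c|c|c}
 \Delta u&x_1&x_2\\\hline
 (2w,0,0)&(w,0,w)&(3w/2,s,3w/2)\\
 (-5w/2,0,-w/2)&(-w,0,w)&(-w,s,w)\\
 (w,0,-w)&(0,0,0)&(0,\hat s,\hat s^2)
\end{array}
\]
Indeed, in the three rows the output jumps are nonnegative multiples of the normals $(1,0,-1)$, $(-1,0,-1)$ and $(0,2\hat s,-1)$ respectively. This cycle adds at most $6s^2$ to $\V(u)$. Each of its first two jumps adds $s^2/\sqrt2$ to $\V(y_1-y_2)$.

Repeat the cycle with $s_{j+1}=\hat s_j$. Then $s_j\to0$, so $\prod_{j\ge1}(1+2s_j^2)=\lim_js_0/s_j=\infty$ and $\sum_js_j^2=\infty$. Given $\eta>0$ and any small $s_0$, stop when $\sum_js_j^2\in[\eta,2\eta]$. With $u(0)=0$ we obtain
\[
 \V(u)\le12\eta,\qquad\V(y_1-y_2)\ge\eta,\qquad z_1=0,\qquad|z_2|\le2s_0 .
\]
Let $s_0\to0$ with $\eta$ fixed.
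\end{proof}

\subsection{A Lipschitz moving set}

\begin{proof}[Proof of the last assertion of Theorem \ref{T:shape}]
Let $T=1/8$ and $a_k=8^{-k}$. Take $\chi\in C_c^\infty(]1/4,2[)$ with $0\le\chi\le1$ and $\chi=1$ on $[1/2,1]$, and put
\[
 g(t,a)=t+a^2+\sum_{k\ge k_0}a_k^3\,\chi(a/a_k)\sin(t/a_k^3).
\]
The terms of the sum have disjoint supports in $a$. For large $k_0$ the function $g(t,\cdot)$ is convex and $C^2$, and $0\le\partial_tg\le2$. So its epigraph $\C(t)$ is convex and Lipschitz in $t$, and (a) holds with $\C_n=\C$.

The solution starting at the origin is $y(t)=(0,t)$. The solution starting at $(a_k,a_k^2)$ is $y_k=(a,b)$, where
\[
 b'=\frac{1+\cos(t/a_k^3)}{1+4a^2},\qquad a'=-2ab' .
\]
Indeed $-4a\le a'\le0$, so $a$ stays in $[a_k/2,a_k]$. There $b=g(t,a)$, and $-y_k'=b'\,(2a,-1)$ is an exterior normal. Thus $y_k(0)\to y(0)$, while
\[
 \liminf_{k\to\infty}\V(y_k-y)\ge\lim_{k\to\infty}\int_0^T|\cos(t/a_k^3)|\de t=\frac{2T}\pi>0.\qedhere
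\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{BKS04} M. Brokate, P. Krej\v c\'i, H. Schnabel, \emph{On uniqueness in evolution quasivariational inequalities}, J. Convex Anal. 11 (2004), 111--130.

\bibitem{CSW95} F. H. Clarke, R. J. Stern, P. R. Wolenski, \emph{Proximal smoothness and the lower-$C^2$ property}, J. Convex Anal. 2 (1995), 117--144.

\bibitem{Des98} W. Desch, \emph{Local Lipschitz continuity of the stop operator}, Appl. Math. 43 (1998), 461--477.

\bibitem{DesTur99} W. Desch, J. Turi, \emph{The stop operator related to a convex polyhedron}, J. Differential Equations 157 (1999), 329--347.

\bibitem{KleRec16} O. Klein, V. Recupero, \emph{Hausdorff metric BV discontinuity of sweeping processes}, J. Phys. Conf. Ser. 727 (2016).

\bibitem{KopRec16} J. Kopfov\'a, V. Recupero, \emph{BV-norm continuity of sweeping processes driven by a set with constant shape}, J. Differential Equations 261 (2016), 5875--5899; arXiv:1512.08711.

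\bibitem{KopRec22} J. Kopfov\'a, V. Recupero, \emph{Continuity of the non-convex play operator in the space of rectifiable curves}, arXiv:2212.08727.

\bibitem{Kre96} P. Krej\v c\'i, \emph{Hysteresis, Convexity and Dissipation in Hyperbolic Equations}, Gakk\=otosho, Tokyo, 1996.

\bibitem{Kre01} P. Krej\v c\'i, \emph{A remark on the local Lipschitz continuity of vector hysteresis operators}, Appl. Math. 46 (2001), 1--11.

\bibitem{KMR21} P. Krej\v c\'i, G. A. Monteiro, V. Recupero, \emph{Explicit and implicit non-convex sweeping processes in the space of absolutely continuous functions}, Appl. Math. Optim. 84 (2021), 1477--1504.

\bibitem{KreRoc11} P. Krej\v c\'i, T. Roche, \emph{Lipschitz continuous data dependence of sweeping processes in BV spaces}, Discrete Contin. Dyn. Syst. Ser. B 15 (2011), 637--650.

\bibitem{Mor77} J. J. Moreau, \emph{Evolution problem associated with a moving convex set in a Hilbert space}, J. Differential Equations 26 (1977), 347--374.

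\bibitem{MorVal87} J. J. Moreau, M. Valadier, \emph{A chain rule involving vector functions of bounded variation}, J. Funct. Anal. 74 (1987), 333--345.

\bibitem{PRT00} R. A. Poliquin, R. T. Rockafellar, L. Thibault, \emph{Local differentiability of distance functions}, Trans. Amer. Math. Soc. 352 (2000), 5231--5249.

\bibitem{Rec11} V. Recupero, \emph{BV solutions of rate independent variational inequalities}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 10 (2011), 269--315.

\bibitem{Rec24} V. Recupero, \emph{Prox-regular sweeping processes with bounded retraction}, arXiv:2407.09354.

\bibitem{Sav96} G. Savar\'e, \emph{Weak solutions and maximal regularity for abstract evolution inequalities}, Adv. Math. Sci. Appl. 6 (1996), 377--418.

\end{thebibliography}

\end{document}
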